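# The non-minimal bounce is stable for every value of its exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conformal rescaling of slow-roll inflation gives a bouncing Universe that contracts as $a_b\propto(-\eta)^\alpha$. A linear analysis of the contracting phase has restricted this model to $0<\alpha<2$. We prove that the bounce needs no upper bound on $\alpha$. We use the full nonlinear equations in Bianchi types I–VIII, with tilted barotropic fluids and potentials such as Starobinsky's. Every solution that expands in the Einstein frame is future geodesically complete in the bouncing frame, and it bounces if it ever contracts. For a large, explicit set of initial data, the shear and the spatial curvature at the bounce are exponentially small. A fluid with equation of state $w>1/3$ can only lower the exponent of contraction from $\alpha$ to $\min\{\alpha,4/(3w-1)\}$, and this value is attained. In particular, for $\alpha>2$ a stiff fluid drives the Universe to a stable matter-like contraction, which still ends in an almost isotropic bounce.

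## I. Introduction

A model of the early Universe is predictive only if it is insensitive to its initial conditions. Contracting models find this difficult, because anisotropy tends to grow and cause the Belinsky–Khalatnikov–Lifshitz (BKL) instability [1].

Nandi [2] constructed a bounce whose scalar sector is conformal to slow-roll inflation. It has one free parameter, the exponent $\alpha>0$ of the contracting scale factor. In Ref. [3], he froze the logarithmic slope $\gamma$ of the potential and linearized the flat isotropic equations in the presence of a barotropic fluid. The contracting fixed point is stable when
$$\alpha(3w-1)<4-\gamma^2 .\tag{1}$$
Representing the anisotropy by a fluid with $w=1$ then gave $0<\alpha<2$. Nandi and Kaur [4] found essentially the same bound for non-minimal inflationary seeds. Ageeva and Sharofeev [5] recently studied attraction in a contracting Horndeski model conformal to power-law inflation, and left the passage through the bounce open.

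These analyses concern isotropic backgrounds and stop before the bounce. In this work, we keep the actual shear, the spatial curvature, the tilt of the fluids and the variation of $\gamma$. We then follow large initial data through the bounce. The main result is that **the bounce is stable for all $\alpha>0$**. When (1) fails, the Universe moves to a different contracting attractor, with exponent $4/(3w-1)$.

Several ingredients have precedents:

- Our first estimate adapts Wald's no-hair argument [6]. This was extended to rolling scalar fields in Refs. [7, 8] and to directly coupled matter in Ref. [9].
- For constant $\gamma$, the second attractor is a scaling solution of coupled quintessence [10]. It is listed, but not analyzed, in Ref. [3].
- For $w=1$, it corresponds to hyperinflation [11], whose linear stability was shown in Ref. [12].
- The Lyapunov function of Sec. IV is a modification of the one used for competing species [13].

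The new content is the nonlinear control of the whole contraction and bounce, and the sharp inequality (18), which needs only energy conditions on the matter.

We set $M_{\rm Pl}=1$ and use the signature $(-,+,+,+)$. The subscript $b$ marks the bouncing frame, and unmarked geometric quantities belong to the Einstein frame. Overdots and primes denote derivatives with respect to the Einstein-frame time $t$ and e-fold number $N$.

## II. The bouncing model with anisotropy

The action of Refs. [2, 3] is
$$S=\frac12\int d^4x\sqrt{-g_b}\left[f^2R_b-(f^2-6f_{,\phi}^2)(\partial\phi)^2-2f^4V\right]+S_M[g_b],$$
where
$$f=e^{-\kappa n(\phi)},\qquad \kappa\equiv1+\alpha,\qquad n(\phi)\equiv\int_0^\phi\frac{d\phi}{\gamma},\qquad\gamma\equiv\frac{V_{,\phi}}{V}.$$
We make three assumptions on the potential.

- **(V1)** $V$ is smooth, $V(0)=0$, $V_{,\phi\phi}(0)>0$, and $\phi V_{,\phi}>0$ for $\phi\neq0$.
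- **(V2)** As $\phi\to+\infty$, $\gamma\to0$ and $|\gamma_{,\phi}|\le B\gamma$ for some constant $B$.
- **(V3)** As $\phi\to-\infty$, either $V\to\infty$, or $V(-\phi)$ satisfies (V2).

The quadratic and Starobinsky potentials satisfy all three. By (V1), $1/\gamma$ is smooth and vanishes at $\phi=0$. Also $n\ge0$, so $f\le1$.

The Einstein metric is $g=f^2g_b$. We take it to be of Bianchi type I–VIII, with volume scale factor $a=e^N$ and $a(0)=1$. Then
$$\ln a_b=N+\kappa n(\phi)\ \ge N.\tag{2}$$
Throughout, we assume that $H=\dot a/a$ is initially positive. This is the branch that contains the contracting solution of Ref. [3].

Let $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ be the shear, ${}^3R$ the spatial curvature, and $\rho$ and $p$ the energy density and mean pressure of the matter. With $G\equiv\sigma^2-\frac12{}^3R$, the field equations give
$$3H^2=\tfrac12\dot\phi^2+V+\rho+G,\qquad \dot H=-\tfrac12\dot\phi^2-\tfrac12(\rho+p)-\sigma^2+\tfrac16{}^3R,\tag{3}$$
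$$\ddot\phi+3H\dot\phi+V_{,\phi}=\frac{\kappa}{\gamma}(3p-\rho).\tag{4}$$

We use two standard facts [14]. If $\mathbf b$ is the vector part of the structure constants, then ${}^3R\le-6|\mathbf b|^2$ in types I–VIII. Also, $\operatorname{div}\mathbf v=-2\,\mathbf b\cdot\mathbf v$ for every homogeneous vector field $\mathbf v$. Define $\Sigma^2=\sigma^2/3H^2$ and $K=-{}^3R/6H^2\ge0$. For $|\mathbf v|\le1$, it follows that
$$|\operatorname{div}\mathbf v|\le2H\sqrt K,\qquad|\sigma_{vv}|\le2H\Sigma,\tag{5}$$
where $\sigma_{vv}$ is the component of the shear along the direction of $\mathbf v$.

The matter consists of finitely many perfect fluids, possibly none, with $1\ge w_1>w_2>\dots\ge0$. Each is separately conserved with respect to $g_b$. Their tilts are arbitrary, except that a fluid with $w_k=1$ is taken to be non-tilted.

Consider one of them, with bouncing-frame rest density $\mu_k$, four-velocity $U_k$, speed $v_k$ and Lorentz factor $\Gamma_k$. Its equations of motion are
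$$\nabla_b\cdot\big(\mu_k^{1/(1+w_k)}U_k\big)=0,\qquad\iota_{U_k}d\big(\mu_k^{w_k/(1+w_k)}U_k^\flat\big)=0 .$$
Set $\nu_k=\mu_k^{1/(1+w_k)}\Gamma_k$ and $\xi_k=\mu_k^{w_k/(1+w_k)}\Gamma_kv_k$. Then
$$\frac{\dot\nu_k}{\nu_k}=-3\frac{\dot a_b}{a_b}-\operatorname{div}\mathbf v_k,\qquad \dot\xi_k=-\Big(\frac{\dot a_b}{a_b}+\sigma_{v_kv_k}\Big)\xi_k.\tag{6}$$
The structure constants drop out of the second equation, because their antisymmetric indices are contracted twice with $\mathbf v_k$.

The Einstein-frame energy flux and energy density of the fluid are
$$q_k=(1+w_k)f^{-4}\nu_k\xi_k\le\rho_k,\qquad\rho_k=f^{-4}\mu_k+q_kv_k .$$
With $c_k\equiv3w_k-1$ and $D_k\equiv f^{-4}\nu_k^{1+w_k}=f^{-4}\mu_k\Gamma_k^{1+w_k}$, we have
$$3p_k-\rho_k=c_kf^{-4}\mu_k,\qquad f^{-4}\mu_k\le D_k\le\rho_k\le f^{-4}\mu_k+q_k.\tag{7}$$
The total matter therefore satisfies
$$0\le p\le w\rho,\qquad w\equiv\max\{1/3,w_1\}\le1,\tag{8}$$
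with $w=1/3$ if there is no fluid. Finally, we define
$$\boxed{\ \alpha_*\equiv\min\Big\{\alpha,\frac4{3w-1}\Big\}\ \ge\ \min\{\alpha,2\},\ }\tag{9}$$
with $\alpha_*=\alpha$ when $w=1/3$.

## III. Stability analysis

Let $u=\phi'$, $Y=V/3H^2$ and $\Omega=\rho/3H^2$. Equations (3) and (4) become
$$Z\equiv1-Y=\frac{u^2}6+\Omega+\Sigma^2+K,\qquad\epsilon\equiv-\frac{H'}H=\frac{u^2}2+\frac{\rho+p}{2H^2}+3\Sigma^2+K,\tag{10}$$
$$u'=-(3-\epsilon)u-3\gamma Y+\frac{\kappa(3p-\rho)}{\gamma H^2},\qquad Z'=-Y(\gamma u+2\epsilon).\tag{11}$$
In particular, $Z\le\epsilon\le3Z\le3$. The rate of contraction is
$$s\equiv-(\ln a_b)'=-1-\frac{\kappa u}\gamma,\qquad H_b=-sfH.\tag{12}$$
For small $\epsilon$ and constant $s$, we have $a_b\propto(-\eta)^s$ to leading order. Thus $s$ is the instantaneous exponent of contraction.

Every solution exists for all $t\ge0$. Indeed, $0\le\epsilon\le3$ gives $H_0/(1+3H_0t)\le H\le H_0$. The constraint then bounds $\dot\phi$ and the extrinsic curvature. On bounded time intervals, $\phi$, the spatial metric and its inverse therefore stay bounded. By (6), so do $\nu_k$, $1/\nu_k$ and $\xi_k$. The identity $\Gamma_k^{1-w_k}v_k=\xi_k/\nu_k^{w_k}$ bounds $\Gamma_k$ when $w_k<1$. Hence the solution can always be continued, and $N\to\infty$.

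Fix $0<\delta<\frac12\min\{\alpha_*,1\}$. Choose $\phi_*$ so that $\gamma\le\bar\gamma$ and $|\gamma_{,\phi}|\le B\gamma$ for $\phi\ge\phi_*$. Here $\bar\gamma$ is a sufficiently small constant depending on $\alpha$, $B$, $w_k$ and $\delta$.

The constants $c$ and $C_0$, and those implied by $O(\cdot)$, depend only on $\alpha$, $B$ and $w_k$. Constants written $C$ may also depend on $V$ and $\delta$. None depends on the initial data or on the Bianchi type.

### A. The basin of attraction

Consider initial data with $H_0>0$ and
$$\phi_0\ge\bar\phi+2\ln\frac{3H_0^2}{V(\phi_0)},\tag{13}$$
where the constant $\bar\phi\ge\phi_*+4$ is fixed in Sec. III D. Condition (13) allows the potential to be an exponentially small fraction of the initial energy. The rest may be shared in any way among kinetic energy, fluids, shear and curvature.

Equation (10) gives $2\epsilon\ge2Z+\frac23u^2$. Since $\gamma u+\frac23u^2\ge-\frac38\gamma^2$,
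$$Z'\le-Y\left(2Z-\tfrac38\gamma^2\right).\tag{14}$$
The coupling to matter does not appear in this inequality.

As long as $Z\ge\gamma^2$, we have $(\ln Z/Y)'=Z'/ZY\le-3/2$. Hence $Z\le\min\{1,e^{-3N/2}/Y_0\}$. Using $|u|\le\sqrt{6Z}$, the distance travelled by the field in this stage is at most
$$\sqrt6\left(\tfrac23\ln Y_0^{-1}+\tfrac43\right)<d_0\equiv2\ln Y_0^{-1}+4 .$$
The field therefore stays above $\phi_*$, and $\gamma\ge\gamma(\phi_0)e^{-Bd_0}$. Consequently, $Z\le\gamma^2$ is first satisfied at a time $N_1\ge0$ with
$$N_1\le C\big(d_0+\ln\gamma(\phi_0)^{-1}\big),\qquad|\phi(N_1)-\phi_0|<d_0 .$$

Let $N_*\le\infty$ be the first later time at which $\phi=\phi_*$, and put $E=Z/\gamma^2$. By (14),
$$E'\le-Y(2E-\tfrac38)+2B|u|E .$$
At $E=1$, the right-hand side is at most $-\frac{13}8(1-\bar\gamma^2)+2\sqrt6B\bar\gamma<0$. Thus $E\le1$ between $N_1$ and $N_*$. On this interval,
$$s=O(1),\qquad u,\ \Sigma,\ \sqrt K,\ (\ln\gamma)'=O(\gamma),\qquad\epsilon,\ \Omega=O(\gamma^2).\tag{15}$$

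### B. The rate of contraction

Although the matter is a small fraction of the energy, the factor $1/\gamma$ in (4) makes its force as large as that of the potential. Define the bounded quantities
$$F=\frac{\kappa^2(3p-\rho)}{\gamma^2H^2},\qquad M=\frac{\kappa^2(\rho+p)}{\gamma^2H^2}.$$
Differentiating (12), and using (11) and (15), gives
$$s'=3(\alpha-s)-F+O(\gamma).\tag{16}$$
Similarly, $u=-\gamma(1+s)/\kappa$ and $2\epsilon\ge u^2+(\rho+p)/H^2$ give
$$\kappa^2E'\le(1+s)(\alpha-s)-M+O(\gamma).\tag{17}$$

The condition $p\le w\rho$ is equivalent to $(1+w)(3p-\rho)\le(3w-1)(\rho+p)$. By (9), $(1+\alpha_*)(3w-1)\le3(1+w)$. Together, these imply $\frac13(1+\alpha_*)F\le M$. The matter can now be eliminated between (16) and (17):
$$\Big(\kappa^2E-\frac{1+\alpha_*}3s\Big)'\le-(s-\alpha)(s-\alpha_*)+O(\gamma).$$
The expression being differentiated is bounded. On every finite subinterval of $[N_1,N_*]$, we therefore obtain
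$$\int(s-\alpha)(s-\alpha_*)\,dN\le C_0\Big(1+\int\gamma\,dN\Big).\tag{18}$$

Let $\Delta$ be the length of the subinterval and $\bar s$ the mean of $s$ over it. The integrand is convex in $s$, so
$$(\bar s-\alpha)(\bar s-\alpha_*)\le C_0(\Delta^{-1}+\bar\gamma).$$
The distance from $\bar s$ to $[\alpha_*,\alpha]$ is thus at most $\sqrt{C_0/\Delta}+\sqrt{C_0\bar\gamma}$. Taking $C_0\bar\gamma\le\delta^2/4$, this is at most $\delta+C/\Delta$.

If $N_*$ were infinite, this bound would force $a_b\to0$, contradicting (2). We have proved the following.

**Result 1.** *For data satisfying (13), $N_*$ is finite. Whenever $N_1\le N\le N+\Delta\le N_*$,*
$$(\alpha_*-\delta)\Delta-C\le\ln\frac{a_b(N)}{a_b(N+\Delta)}\le(\alpha+\delta)\Delta+C.\tag{19}$$

Combining the upper bound with (2) gives the duration of the contraction:
$$N_*-N_1\ge\frac{n_1}{1+\delta}-C,\qquad n_1\equiv n(\phi(N_1))\ge n(\phi_0-d_0).\tag{20}$$

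Apart from the continuation of the solution, this derivation used only $\rho\ge0$ and (8). It therefore applies equally to collisionless matter, electromagnetic fields and interacting mixtures.

### C. Existence of the bounce

In this subsection we drop (13) and assume only that $H_0>0$.

The Hubble rate decreases to a limit $H_\infty$. Suppose that $H_\infty>0$. Then $\int Z\,dN\le\int\epsilon\,dN<\infty$. By (V2) and (V3), $V_{,\phi}$ is bounded on $\{V\le3H_0^2\}$, so $Z'$ is bounded. It follows that $Z\to0$ and $V\to3H_\infty^2$.

By (V1), $\phi$ then tends to a nonzero limit, finite or infinite.

- If the limit $\phi_\infty$ is finite, (11) gives $u'\to-3\gamma(\phi_\infty)\ne0$. This contradicts $|u|\le\sqrt6$.
- If $\phi\to+\infty$, then (13) holds at all late times, because $Y\to1$. Result 1 makes the field return to $\phi_*$ after each such time, a contradiction.
- If $\phi\to-\infty$, then $V$ is bounded on that side. By (V3), the previous argument applies after reflecting $\phi$.

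Hence $H\to0$, and consequently $\phi\to0$ and $f\to1$. Since $1/\gamma\to0$ and $u$ is bounded, (12) gives $s\to-1$. Thus $H_b>0$ at late times.

To prove completeness, set $J=\dot a+\frac14a\phi\dot\phi$. Equations (3) and (4) give
$$\frac{\dot J}a=-\frac23\sigma^2-\frac{\rho+3p}6-\frac{\dot\phi^2}{12}+\frac V3-\frac{\phi V_{,\phi}}4-\frac{H\phi\dot\phi}2+\frac{\kappa\phi}{4\gamma}(3p-\rho).$$
At late times, $\phi V_{,\phi}=(2+o(1))V$ and $|\phi\dot\phi|\le C(\frac12\dot\phi^2+V)\le3CH^2$. Therefore
$$\dot J\le-\left(\tfrac16-o(1)\right)a\left(\rho+\tfrac12\dot\phi^2+V\right)\le0,\qquad J=(1+o(1))\dot a .$$
So $\dot a$ is bounded, and $a$ grows at most linearly in $t$.

The magnitude $\xi$ of the spatial momentum of a causal geodesic of $g_b$ obeys the second equation in (6). By (5), $\xi/f$ grows no faster than $a$. The energy $\mathcal E$ of the geodesic thus grows at most linearly in $t$, and its affine length $\int dt/(f\mathcal E)$ diverges. The homogeneous slices are complete, so the geodesic cannot escape in finite $t$.

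**Result 2.** *For every $\alpha>0$, every solution with $H_0>0$ is future timelike and null geodesically complete in the bouncing frame. It satisfies $a_b\ge a$ and $f\to1$, and it has $H_b>0$ at late times. If $H_b<0$ at some time, then $a_b$ reaches a positive minimum at a later time.*

### D. Anisotropy at the bounce

We return to data satisfying (13). Let $N_B$ be a time at which $a_b$ attains its minimum over $N\ge N_1$.

If $N_B\ge N_*$, then (2) gives $N_B\le\ln a_b(N_B)\le N_*+\kappa n(\phi_*)$. If $N_B<N_*$, then (19) gives $(\alpha_*-\delta)(N_*-N_B)\le C$. In either case,
$$|N_B-N_*|\le C .$$
We now fix $\bar\phi$ so large that (20) makes $N_*-N_1$ exceed this constant. Then $N_B>N_1$, and hence $H_b(N_B)=0$.

Next we estimate the energy flux. The coupling cancels in $q_k\propto f^{-4}\nu_k\xi_k$, and (6) gives
$$q_k'=-\Big(4+\frac{\sigma_{v_kv_k}+\operatorname{div}\mathbf v_k}H\Big)q_k.\tag{21}$$
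Put $q=\sum_kq_k$ and $Q=q/\gamma^2H^2$. At $N_1$, we have $Q\le3$ because $q\le\rho$. By (5) and (15), $Q'\le(-4+O(\gamma))Q$. Thus, on $[N_1,N_*]$,
$$Q\le3e^{-3(N-N_1)}.\tag{22}$$

Differentiating the constraint in (3), and using conservation of the total Einstein-frame stress tensor, we find
$$\dot G=-6H\sigma^2+H\,{}^3R+\sum_k\left(q_kv_k\,\sigma_{v_kv_k}+\operatorname{div}\mathbf q_k\right),$$
where $\mathbf q_k$ is the flux vector. Let $X^2=\Sigma^2+K=G/3H^2$. Then (5) gives
$$(X^2)'\le-2(1-\epsilon)X^2+\frac{Xq}{H^2}\le-\Big(2-2\epsilon-\frac\delta2\Big)X^2+\frac{q^2}{2\delta H^4}.\tag{23}$$

On $[N_1,N_*]$ we have $2\epsilon\le\delta/2$. Equations (22) and (23) then give $X^2\le Ce^{-(2-\delta)(N-N_1)}$. After $N_*$, the coefficients in (21) and (23) remain bounded. Gronwall's inequality extends the estimate over the at most $C$ e-folds up to $N_B$.

Finally, $H(N_B)\le C$. This holds because $3H^2\le2V(\phi_*)$ at $N_*$ and $|(\ln H)'|\le3$. Using $\sigma_b^2-\frac12{}^3R_b=f^2G\le G$ and (20), we arrive at the main result.

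**Result 3.** *For every $\alpha>0$ and all data satisfying (13), the contraction (19) ends in a bounce at a time $N_B$ with $|N_B-N_*|\le C$. For $N_1\le N\le\max\{N_*,N_B\}$,*
$$\Sigma^2+K\le Ce^{-(2-\delta)(N-N_1)}.$$
*At the bounce,*
$$\sigma_b^2+\tfrac12|{}^3R_b|\le Ce^{-(2-3\delta)n_1}.\tag{24}$$

Here $n_1$ is the number of slow-roll e-folds that the seed potential provides from $\phi(N_1)$. The decay exponent in (24) does not depend on $\alpha$.

## IV. Evolution of the deviations

Result 1 constrains the mean of $s$. We now determine its pointwise behaviour on $[N_1,N_*]$, assuming $c_1\alpha\ne4$. In the borderline case $c_1\alpha=4$, we have $\alpha_*=\alpha$, and (18) already controls $s-\alpha$ in mean square.

Define $W_k=\kappa^2D_k/\gamma^2H^2$, so that $0<W_k\le3\kappa^2$, and let $r=\gamma+Q$. Equations (6), (7), (15) and (16) give
$$s'=3(\alpha-s)-\sum_kc_kW_k+O(r),\qquad W_k'=\big(c_ks-4+O(\gamma)\big)W_k.\tag{25}$$
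Up to the error terms, this is a Lotka–Volterra system. Set $x=s-\alpha_*$ and $\lambda_k=4-c_k\alpha_*$.

### A. Below the threshold

If $c_1\alpha<4$, then $\alpha_*=\alpha$ and every $\lambda_k$ is positive. Take $L=\frac12x^2+\sum_kW_k$. The cross terms cancel in its derivative:
$$L'=-3x^2-\sum_k\big(\lambda_k+O(\gamma)\big)W_k+O(r|x|)\le-cL+O(r^2).\tag{26}$$
In this case we put $W_*=0$ and $N_2=N_1$.

### B. Above the threshold

If $c_1\alpha>4$, then $\lambda_1=0$ and $\lambda_k>0$ for $k\ge2$. Define
$$W_*=\frac{3(\alpha-\alpha_*)}{c_1},\qquad y=W_1-W_*,\qquad T=\sum_{k\ge2}W_k,\qquad\Lambda=y-W_*\ln\frac{W_1}{W_*}.$$
The first equation in (25) becomes $x'=-3x-c_1y-\sum_{k\ge2}c_kW_k+O(r)$. Also, $\Lambda'=y\,(c_1x+O(\gamma))$. Hence
$$\left(\tfrac12x^2+\Lambda+T\right)'=-3x^2-\sum_{k\ge2}\big(\lambda_k+O(\gamma)\big)W_k+O\big(r|x|+r|y|\big).$$
This provides no damping of $y$. To obtain it, we use
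$$(xy)'=-c_1y^2+O\big(|xy|+x^2+T+r|x|+r|y|\big).$$
Take $L=\frac12x^2+\Lambda+T+\zeta xy$, with a small constant $\zeta>0$. Young's inequality gives
$$L'\le-c\,(x^2+y^2+T)+O(r^2).$$

Since $W_1$ is bounded above, $\Lambda\ge cy^2$. Thus $L\ge c(x^2+y^2+T)$ for small $\zeta$. Conversely, $\Lambda=O(y^2)$ when $W_1\ge W_*/2$, and $y^2\ge W_*^2/4$ otherwise. Therefore
$$L'\le-c\min\{L,1\}+O(r^2).\tag{27}$$

Let $\ell=\max\{0,-\ln W_1(N_1)\}$, which measures how dilute the stiffest fluid is at $N_1$. Then $L(N_1)=O(1+\ell)$. By (22), the error term in (27) is below $c/2$ after $O(1)$ e-folds. So $L\le1$ from a time $N_2=N_1+O(1+\ell)$ onwards. After that time, $L$ obeys the final inequality in (26).

In both cases we may now integrate, using (22) and $(\ln\gamma)'=O(\gamma)$. This yields $L=O(\gamma^2+e^{-c(N-N_2)})$. With (7), we obtain the following.

**Result 4.** *Suppose that $c_1\alpha\neq4$ and that the data satisfy (13). For $N_2\le N\le N_*$,*
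$$|s-\alpha_*|+\left|\frac{\Omega}{\gamma^2}-\frac{W_*}{3\kappa^2}\right|=O\big(\gamma+e^{-c(N-N_2)}\big).\tag{28}$$

Both exponents in (19) are therefore optimal. The upper one is attained without matter. The lower one is attained by a fluid with equation of state $w$, for example when $Z\le\gamma^2$ and $W_1$ is of order one initially.

### C. Comparison with the linear analysis

Below the threshold, $\lambda_k/\alpha$ is the Lyapunov exponent of Ref. [3] in the limit $\gamma\to0$. Condition (1) thus correctly identifies when the scalar-dominated solution attracts. Its failure does not destroy the bounce, for two reasons.

First, shear does not behave as a stiff fluid in the bouncing frame. In Bianchi I with non-tilted matter, $\sigma\propto a^{-3}$, and so $\sigma_b^2\propto f^{-4}a_b^{-6}$ (compare Ref. [15]). The growth of $f$ supplies the damping seen in Result 3.

Second, an actual stiff fluid limits its own growth by slowing the scalar field. For $w_1=1$ and $\alpha>2$, Result 4 gives
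$$a_b\propto(-\eta)^2,\qquad\Omega\simeq\frac{\alpha-2}{2(1+\alpha)^2}\,\gamma^2\le\frac{\gamma^2}{24},$$
to leading order. The contraction is matter-like however large $\alpha$ is.

This agrees with hyperinflation [11, 12]. A non-tilted stiff fluid is equivalent to a second scalar field, and the resulting field space has local curvature length $\gamma/\kappa$. The hyperinflation condition $\gamma>3\gamma/\kappa$ is exactly $\alpha>2$.

## V. Conclusions

We have extended the stability range of the non-minimal bounce from $0<\alpha<2$ to
$$\boxed{\ 0<\alpha<\infty .\ }$$
The result is nonlinear and allows large initial anisotropy in Bianchi types I–VIII. It holds for realistic potentials and tilted fluids, and it continues through the bounce. Matter changes the exponent of contraction at most from $\alpha$ to $\min\{\alpha,4/(3w-1)\}$, while the shear at the bounce remains exponentially small.

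The proofs assume spatial homogeneity and expansion in the Einstein frame. They do not cover Bianchi IX or completeness to the past, and they do not exclude additional local minima of $a_b$. Above the threshold, the surviving fluid exerts a leading-order force on the scalar field. The primordial spectra on that attractor therefore need not equal those of the seed model, and must be computed separately.
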